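# The ABJM free energy from the type IIA regime to M-theory, with a uniform error estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $S^3$ free energy of the ABJM theory is the sum of the Airy term and the constant map contribution, with a remainder controlled uniformly in the rank $N$ and the level $k$. For all real $k\ge5$ and all $N\ge k$, the remainder is $\frac{k^2}{4\pi^2}e^{-2\pi\sqrt{2(\lambda-1/24)}}$ up to a relative error $O(k^{-1}+e^{-2\pi\sqrt{2\lambda}})$, where $\lambda=N/k$ and the implied constant is absolute. One estimate therefore covers the planar limit at strong coupling, the M-theory limit, and every scaling between them. It also determines exactly how fast $k$ may grow before the Airy formula fails. An exponentially small bound is obtained for $1\le k\le5$ as well. The proof rests on a quantization condition for the ABJM Fermi gas that is uniform in the Planck constant.

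## 1 Introduction

The $U(N)_k\times U(N)_{-k}$ theory of Aharony, Bergman, Jafferis and Maldacena [2] is conjectured to describe M-theory on $AdS_4\times S^7/\mathbb Z_k$ for $N\gg k^5$. When $N$ and $k$ are large at fixed $\lambda=N/k$, it is conjectured to describe type IIA strings on $AdS_4\times\mathbb{CP}^3$. Localization [3] reduces its partition function on $S^3$ to an integral, which can be written as [1, 6]

$$
Z(N,k)=\frac1{(4\pi k)^NN!}\int d^Nx\,\frac{\prod_{i<j}\tanh^2\frac{x_i-x_j}{2k}}{\prod_i2\cosh\frac{x_i}2}. \tag{1.1}
$$

We take this as the definition for real $k>0$, and set $F=\log Z$.

The two regimes have been analyzed by different approximations: the genus expansion around $k=\infty$ [4, 5], and the semiclassical expansion of a Fermi gas around $k=0$ [6]. Hanada, Honda, Honma, Nishimura, Shiba and Yoshida [1] simulated (1.1) and found that one expression describes the data in both regimes:

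$$
F_{\rm Airy}(N,k)=\log\Big[C^{-1/3}\mathrm{Ai}\big(C^{-1/3}(N-B)\big)\Big]+A(k),\qquad C=\frac2{\pi^2k},\quad B=\frac k{24}+\frac1{3k}. \tag{1.2}
$$

Here $A(k)$ is the resummed constant map contribution, given in (2.2) below. They concluded that the planar and M-theory limits are smoothly connected.

Much has since been learned about the corrections to (1.2), through numerical fits, topological string theory and functional relations [7–11]. These results are expansions, either at fixed $k$ or at fixed genus. To our knowledge, no bound on $F-F_{\rm Airy}$ has been established that holds when $N$ and $k$ vary independently. Such a bound is what it means for one formula to cover both regimes.

In this paper we prove this bound and determine the leading term of the remainder. Write $R=F-F_{\rm Airy}$ and $\hat\lambda=\lambda-\frac1{24}$.

**Theorem 1.** *Let $k\ge1$ be real and let $N\ge k$ be an integer. With absolute implied constants,*

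$$
R(N,k)=\frac{k^2}{4\pi^2}\,e^{-2\pi\sqrt{2\hat\lambda}}\Big[1+O\big(k^{-1}+e^{-2\pi\sqrt{2\lambda}}\big)\Big]\qquad(k\ge5), \tag{1.3}
$$

$$
R(N,k)=O\Big(\sqrt N\,e^{-\min(1,4/k)\,\pi\sqrt{kN/2}}\Big)\qquad(1\le k\le5). \tag{1.4}
$$

The difficulty is that $k$ is the Planck constant of the Fermi gas, so the type IIA regime is its extreme quantum regime. There the remainder is of order $k^2$ and is not a small perturbation of $Z$. We avoid this problem by comparing two *adjacent* energy levels. Near the turning point their wave functions differ by a small translation, however large $k$ is. A Wronskian then gives the level spacing with the correct exponential accuracy.

In section 2 we recall the earlier results. Section 3 develops the method, and section 4 derives the quantization condition. Theorem 1 is proved in section 5, and section 6 contains a summary. The value of the constant at fixed $k$, which the proof needs as a boundary condition at $N=\infty$, is derived in appendices A and B.

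## 2 Previous results for the free energy

### 2.1 Planar limit and $1/N$ expansion

The planar solution of Drukker, Mariño and Putrov [4], with the integration constant found in [1], gives at strong coupling

$$
\frac F{k^2}\simeq-\frac{\pi\sqrt2}3\hat\lambda^{3/2}-\frac{\zeta(3)}{8\pi^2}+\frac1{4\pi^2}e^{-2\pi\sqrt{2\hat\lambda}}+\cdots. \tag{2.1}
$$

Fuji, Hirano and Moriyama [5] resummed the genus expansion into an Airy function, neglecting instantons. The constant maps were resummed in [1], under a stated assumption on analytic continuation, into $F_{\rm const}=A(k)-\frac12\log2$, where

$$
A(k)=-\frac{\zeta(3)k^2}{8\pi^2}+\frac16\log\frac{4\pi}k+2\zeta'(-1)+\int_0^\infty\frac{dx}{e^{kx}-1}\Big(\frac1{x\sinh^2x}-\frac1{x^3}+\frac1{3x}\Big). \tag{2.2}
$$

In the notation of [1], (1.2) is $F_{\rm FHM}+F_{\rm const}$.

### 2.2 Fixed $k$

Mariño and Putrov [6] studied the grand potential $J(\mu)=\log\sum_Ne^{N\mu}Z(N,k)$ semiclassically. Their result, completed by (2.2), is the prediction that at fixed $k$

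$$
J(\mu)=J_0(\mu)+A(k)+o(1),\qquad J_0(\mu)=\frac C3\mu^3+B\mu,\qquad\mu\to+\infty. \tag{2.3}
$$

We use (2.3) as an input, and prove it in the appendices. The function $A(k)$ has recently also been obtained from one-loop calculations on the gravity side [12, 13].

### 2.3 Instanton corrections

Hatsuda, Moriyama and Okuyama [7] proposed the worldsheet instanton series, which begins with $e^{-4\mu/k}/\sin^2(2\pi/k)$. The full double series in $e^{-4\mu/k}$ and $e^{-2\mu}$ was conjectured in [8], and corresponding quantization conditions in [9, 10]. Boldis, Korchemsky and Testa [11] derived relations among the coefficients from exact functional equations, taking the form of the series as an ansatz.

The coefficients have poles on a dense set of values of $k$, which cancel between different sectors. A uniform remainder estimate therefore cannot be read off from the series term by term. On the rigorous side, the leading Weyl law for related operators at fixed Planck constant was proved in [14].

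## 3 Method for the Fermi gas at arbitrary $k$

In sections 3–5 we assume $k\ge1$. The letter $c$ and all implied constants denote absolute constants, which may change from line to line. For a function $f$ we write $\bar f(y)=\overline{f(\bar y)}$.

### 3.1 The spectral problem

Put $x=ky$ in (1.1). By the Cauchy identity, $Z(N,k)$ is the $N$-th elementary symmetric function of the eigenvalues $e^{-E_n}$, $n\ge0$, of

$$
\rho=e^{-v/2}We^{-v/2},\qquad v(y)=\log2\cosh\frac{ky}2,\qquad W=\frac1{2\cosh\pi D},\quad D=-i\partial_y.
$$

The kernel of $W$ is $1/(4\pi\cosh\frac{y-y'}2)$. The operator $\rho$ is positive and injective, with trace $1/(4k)$.

We use the classical total positivity argument of Gantmacher and Krein. The kernel of the $N$-th exterior power of $\rho$ is a Cauchy determinant, strictly positive on $y_1<\dots<y_N$. By the Perron–Frobenius theorem its top eigenvalue is simple and has a positive eigenfunction. Hence $E_0<E_1<\cdots$. That eigenfunction is the Slater determinant of the first $N$ states, and it is invariant under $y_i\to-y_{N+1-i}$. Hence the $n$-th state has parity $(-1)^n$.

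Fix $E=E_n$, put $w=e^{E-v}$, and write the eigenfunction as $\sqrt w\,\Psi$ with $\Psi$ real. Then

$$
\Psi=W(w\Psi),\qquad \Psi(y+i\pi)+\Psi(y-i\pi)=w(y)\Psi(y). \tag{3.1}
$$

By the first equation and a small contour shift, $\Psi$ is analytic in a neighborhood of $|\mathrm{Im}\,y|\le\pi$, and $e^{y/2}\Psi$ has a limit as $\mathrm{Re}\,y\to+\infty$. The second equation continues $\Psi$ meromorphically and extends this limit to every horizontal strip.

We also need

$$
\partial_k(E_n/k)\le0. \tag{3.2}
$$

Indeed, $W\le\frac12$ gives $\int\Psi^2\le\frac12\int w\Psi^2$. In the normalized state this reads $\langle e^v\rangle\le e^E/2$. The Hellmann–Feynman formula and Jensen's inequality then give $k\partial_kE=\langle k\partial_kv\rangle\le\langle v\rangle\le E$.

### 3.2 The dual equation

For now let $k$ be irrational. Rational values will follow by continuity. Put

$$
\delta=\frac{2\pi}k,\qquad S_\pm(y)=\sinh\Big(y\pm\frac{i\delta}2\Big).
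$$

The next lemma is an instance of Faddeev's modular duality [15], which has been used for related spectral problems in [16, 17].

**Lemma 1.** *There is a real number $\varepsilon$ such that*

$$
S_+(y)\Psi(y+i\delta)-S_-(y)\Psi(y-i\delta)=i\varepsilon\Psi(y). \tag{3.3}
$$

*Proof.* Call the left side $X$. Since $w(y+i\delta)=-w(y)$ and $S_\pm(y+i\pi)=-S_\pm(y)$, the function $X$ solves the difference equation in (3.1).

The poles of $\Psi$ are simple and lie among $\pm i(\frac\delta2+j\delta+l\pi)$ with $j\ge0$, $l\ge1$. Those that the shifts bring into $|\mathrm{Im}\,y|\le\pi$ are cancelled by zeros of $S_\pm$. The leading terms at infinity also cancel, so $X=o(e^{|\mathrm{Re}\,y|/2})$.

Cauchy's formula in this strip, with kernel $1/(2\sinh\frac{y'-y}2)$, now gives $X=W(wX)$. Thus $X$ is bounded, and $\sqrt wX$ is an eigenfunction for the simple eigenvalue $e^{-E}$. Finally, $X$ is imaginary on the real axis. ∎

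### 3.3 The wave function between the turning points

The turning points are near $y=\pm Y$, where $Y=2E/k$. Fix a large absolute constant $L$, and then a much larger one $Y_*$. Assume $Y>Y_*$, put $b=Y-L$, and let $\mathcal B$ be the vertical strip $|\mathrm{Re}\,y|\le b$.

The entire function $u=1/w$ satisfies $|u|\le2e^{-L/2}$ in $\mathcal B$. So the equation

$$
r(y)=1-\frac{u(y)u(y-i\pi)}{r(y-i\pi)} \tag{3.4}
$$

has a unique analytic solution close to 1, obtained by iteration. It has period $i\delta$, and $r(-y)=\bar r(y)$. The iteration acts on each vertical line separately. On each line $r-1=O(\sup|u|^2)$, and $r$ depends on $u$ with Lipschitz constant $O(\sup|u|)$.

With $\sigma=r+\bar r-1$, define

$$
\varphi=\frac{\bar r\,\Psi(y)-u\,\Psi(y-i\pi)}\sigma=\frac{(\bar r-1)\Psi(y)+u\,\Psi(y+i\pi)}\sigma. \tag{3.5}
$$

Equation (3.4) implies $\bar r(y+i\pi)\sigma(y)=r(y)\sigma(y+i\pi)$. From this one checks

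$$
\Psi=\varphi+\bar\varphi,\qquad\varphi(y+i\pi)=wr\,\varphi(y),\qquad\bar\varphi(y+i\pi)=w(1-\bar r)\,\bar\varphi(y). \tag{3.6}
$$

By (3.5), $\varphi$ and $w\bar\varphi$ are analytic in the part of $\mathcal B$ with $0\le\mathrm{Im}\,y\le\pi$. The Wronskian

$$
P=\varphi(y+i\pi)\bar\varphi(y)-\varphi(y)\bar\varphi(y+i\pi)=w\sigma\varphi\bar\varphi
$$

has period $i\pi$, and is therefore analytic in all of $\mathcal B$.

**Lemma 2.** *One has $|\varepsilon|\ge e^Y/50$. Let $Q=1+O(e^{-2L})$ be the $i\pi$-periodic solution in $\mathcal B$ of*

$$
Q(y)=1-\varepsilon^{-2}S_-(y)^2/Q(y-i\delta). \tag{3.7}
$$

*Then*

$$
\varphi(y+i\delta)=\frac{i\varepsilon Q(y)}{S_+(y)}\varphi(y),\qquad P\cdot(Q+\bar Q-1)=\mathrm{const}\ne0. \tag{3.8}
$$

*Proof.* Insert $\Psi=\varphi+\bar\varphi$ in (3.3). Under $y\to y+i\pi$ the two resulting pieces are multiplied by the two different factors in (3.6). Hence $\varphi$ and $\bar\varphi$ satisfy (3.3) separately. It follows that $q=S_+\varphi(y+i\delta)/\varphi(y)$ has period $i\pi$ and obeys

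$$
q(y)=i\varepsilon+S_-(y)^2/q(y-i\delta).
$$

Choose a line $\mathrm{Re}\,y=s\in[1,2]$ on which $\varphi$ has no zeros. On it $|wr|\ge\frac14e^{k(Y-s)/2}$. So $|\varphi|$ grows on average by a factor at least $e^{Y-s}/16$ per step $i\delta$. This factor is at most $\max|q|/\sinh s$. By (3.3) it is also at most $(|\varepsilon|+\cosh s)/\sinh s$. Therefore $\max|q|\ge e^Y/40$ and $|\varepsilon|\ge e^Y/50$.

For large $L$, the recursion for $q$ is a contraction of the region $|q|\ge e^Y/100$ throughout $\mathcal B$. This gives $Q$. It also shows that $q-i\varepsilon Q\to0$ along an orbit $y+ij\delta$ that starts at the maximum of $|q|$. The orbit is dense modulo $i\pi$. Thus $q=i\varepsilon Q$ on the line, and hence in $\mathcal B$.

The Wronskian of (3.3) is

$$
S_+\big[\varphi(y+i\delta)\bar\varphi(y)-\varphi(y)\bar\varphi(y+i\delta)\big]=i\varepsilon\varphi\bar\varphi\,(Q+\bar Q-1).
$$

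It changes sign under $y\to y+i\delta$, and so does $w\sigma$. Thus $P(Q+\bar Q-1)$ has the incommensurate periods $i\pi$ and $i\delta$, and is constant. It is nonzero because $\varphi\not\equiv0$. ∎

Normalize $\Psi$ so that $P(0)=1$. Then $|P-1|\le\frac1{10}$ in $\mathcal B$. We draw two consequences.

**The phase.** The function $\varphi$ has no zeros in $\mathcal B$ for $0\le\mathrm{Im}\,y\le\pi$, and no zeros or poles off the imaginary axis. Parity gives $\varphi(-y)=(-1)^n\bar\varphi(y)$. So $\arg\varphi$ is constant on $[0,i\pi]$ and equals $n\pi/2$ modulo $\pi$. In particular, $\log\varphi(y+i\pi)-\log\varphi(y)=\log(wr)$ with the branch that is real at $y=0$. The Cauchy–Riemann equations give, for $0\le s\le b$,

$$
\frac1\pi\int_0^\pi\arg\varphi(s+it)\,dt\equiv\frac{n\pi}2-\frac1\pi\int_0^s\log|wr|\,dy\pmod\pi. \tag{3.9}
$$

**The amplitude.** Put $p=w\Psi^2$ and $\alpha(y)=\Psi(y+\frac{i\pi}2)\Psi(y-\frac{i\pi}2)$. By (3.1), $\alpha(y+\frac{i\pi}2)+\alpha(y-\frac{i\pi}2)=p(y)$. Hence

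$$
\alpha(s)=\int\frac{p(t)\,dt}{2\pi\cosh(s-t)}.
$$

For real $|s|\le b$, (3.6) gives $\alpha(s)\le c|\varphi(s+\frac{i\pi}2)|^2\le c|P(s-\frac{i\pi}2)|$. Therefore

$$
\int p(t)e^{-|s-t|}dt\le c\qquad(|s|\le b). \tag{3.10}
$$

We also have $\alpha(t)\le e^{|t-s|}\alpha(s)$. The Poisson inequality for $\log|\Psi|$ then gives $|\Psi|\le c$ in $\mathcal B$ for $|\mathrm{Im}\,y|\le\frac\pi2$. By (3.1) and (3.5),

$$
|\Psi|,\ |\varphi|,\ |w|\le e^{ck}\qquad(b-4\le\mathrm{Re}\,y\le b,\ |\mathrm{Im}\,y|\le\pi). \tag{3.11}
$$

### 3.4 Comparing two adjacent levels

Define the normalized spacing $g_n=C(E_{n+1}^2-E_n^2)$.

**Lemma 3.** *For every real $k\ge1$, if $Y_n=2E_n/k>Y_*$ and $g_n<\frac52$, then*

$$
|g_n-1|\le\frac c{Y_n}\big(e^{-2Y_n}+e^{-E_n}\big)\le\frac1{100}. \tag{3.12}
$$

*Proof.* By continuity we may take $k$ irrational. A tilde marks quantities of level $n+1$. Put $\Delta=\tilde Y-Y$ and $\hat f(y)=\tilde f(y+\Delta)$. The assumption on $g_n$ gives $k\Delta\le c/Y$. The translation aligns the right turning points:

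$$
\hat u-u=-e^{-E-ky/2}(1-e^{-k\Delta}),\qquad0\le\log\frac{\hat w}w\le\frac{k\Delta}{1+e^{ky}}\quad(y\in\mathbb R). \tag{3.13}
$$

Set $a=b-2$ and $\eta=e^{-E}/Y$. Since $Y_*$ is large, any quantity of size $Y^{-1}e^{-2E+ck}$ is $O(\eta)$.

*Step 1: the Wronskian is small.* The function $\mathcal W(y)=\Psi(y+i\pi)\hat\Psi(y)-\Psi(y)\hat\Psi(y+i\pi)$ is analytic for $-\pi\le\mathrm{Im}\,y\le0$ and decays at both ends. On the real axis,

$$
\mathcal W(y)-\mathcal W(y-i\pi)=h(y):=(w-\hat w)\Psi\hat\Psi .
$$

Therefore, inside this strip,

$$
\mathcal W(y)=\frac i{2\pi}\int h(t)\,[1+\coth(t-y)]\,dt,\qquad|h(t)|\le\frac cY\min(1,e^{-kt})\sqrt{p\hat p}. \tag{3.14}
$$

Take $\mathrm{Re}\,y=a$. The range $|t-a|\le1$ contributes $O(\eta)$, because by (3.11) and (3.13) $h$ is analytic and $O(\eta)$ in a complex neighborhood of it. The range $t>a+1$ contributes $O(\eta)$ by (3.10). For $t<a-1$ we use $|1+\coth(t-y)|\le ce^{2(t-a)}$ and (3.10). Altogether,

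$$
|\mathcal W|\le\eta c+\frac cYe^{-2a}\sum_{0\le j\le a}e^{(2-k)j}\le\frac cY\big(e^{-2Y}+e^{-E}\big). \tag{3.15}
$$

For the last inequality, the sum is bounded if $k\ge3$. If $k\le3$, then $e^{-2a}$ times the sum is at most $cYe^{-\min(k,2)Y}\le ce^{-E}$.

*Step 2: the Wronskian measures a phase.* Put

$$
m=\hat\varphi/\varphi,\qquad\vartheta=\frac1{2i}\big(\log m-\overline{\log m}\,\big),
$$

where the bar is the reflection defined above. On $\mathrm{Re}\,y=a$, the multipliers (3.6) of the two levels differ by $O(Y^{-1}e^{-2E+ck})$. Inserting (3.6) in $\mathcal W$ and using (3.11) gives $\mathcal W=P(\bar m-m)+O(\eta)$. Also $m\bar m=(\hat P/P)(1+O(\eta))$. Hence

$$
\mathcal W=-2i\sqrt{P\hat P}\,\sin\vartheta+O(\eta). \tag{3.16}
$$

So $\vartheta$ is close to a multiple of $\pi$. Changing the sign of $\tilde\Psi$ and the branch of $\log m$ if necessary, we may assume that $\vartheta$ itself obeys the bound (3.15).

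*Step 3: the mean phase is known.* On $\mathrm{Re}\,y=a$, the function $\log m$ is $i\pi$-periodic up to $O(\eta)$. Write

$$
[f]_j=\frac1\pi\int_0^\pi f(a+it)\,e^{-2j(a+it)}dt .
$$

Then $[\vartheta]_0=\mathrm{Im}[\log m]_0+O(\eta)$, and the right side is given by (3.9) for the two levels. Since $\log w=E-ky/2-\log(1+e^{-ky})$,

$$
\int_0^{a+\Delta}\log\tilde w\,dy-\int_0^a\log w\,dy=\frac{\tilde E^2-E^2}k+O(\eta)=\frac{\pi^2}2g_n+O(\eta).
$$

The terms with $r$ contribute $O(\eta)$. Indeed, $\hat r-r=O(e^{-2E}/Y)$ on $[0,a]$ by (3.13), and $\tilde r-1=O(e^{-2E})$ on $[0,\Delta]$. We obtain

$$
\frac\pi2(1-g_n)\equiv[\vartheta]_0+O(\eta)\pmod\pi. \tag{3.17}
$$

Thus $g_n$ is close to an odd integer. Since $0<g_n<\frac52$, that integer is 1. ∎

## 4 Results for the energy levels

Put $\nu=B-\pi^2C/3=\frac k{24}-\frac1{3k}$.

**Theorem 2.** *There is an absolute constant $\lambda_1$ such that for $k\ge1$ and $n\ge\lambda_1k$,*

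$$
n+\tfrac12=CE_n^2+\nu+O\big(ke^{-4E_n/k}+e^{-E_n}\big). \tag{4.1}
$$

*If moreover $k\ge10$, then*

$$
n+\tfrac12=CE_n^2+\nu-\frac2\pi\cot\frac{2\pi}k\;e^{-4E_n/k}+O\big(ke^{-8E_n/k}\big). \tag{4.2}
$$

The explicit correction in (4.2) is the first worldsheet term of the condition conjectured by Källén and Mariño [9].

### 4.1 Counting the levels

First fix $k$ and put $x_n=CE_n^2-n$. By Lemma 3, for large $n$ the increment $x_{n+1}-x_n=g_n-1$ either is at least $\frac32$ or obeys a summable bound. So $x_n$ has a limit in $(-\infty,+\infty]$.

Suppose $x_n\ge x$ for all large $n$. Comparing $J=\sum_n\log(1+e^{\mu-E_n})$ with an integral gives

$$
J\le\frac C3\mu^3+\Big(\frac12-x+\frac{\pi^2C}3\Big)\mu+o(\mu).
$$

The reverse inequality holds if $x_n\le x$ for all large $n$. By (2.3), the limit of $x_n$ is therefore $\frac12-\nu$. In particular, only finitely many $g_n$ are $\ge\frac52$.

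Apply this at $k=1$, and enlarge $Y_*$ so that $Y_n(1)>Y_*$ implies $g_n(1)<\frac52$. Now suppose $Y_n(k)>Y_*$ for some $k$. By (3.2), $Y_n(k')>Y_*$ for all $k'\in[1,k]$. The continuous function $g_n(k')$ starts near 1, and by Lemma 3 it cannot cross the gap between $1.01$ and $\frac52$. Hence (3.12) holds whenever $Y_n>Y_*$.

The spacing $E_{n+1}-E_n$ is then comparable to $1/Y_n$. Summing (3.12) from $n$ to infinity gives

$$
\big|n+\tfrac12-\nu-CE_n^2\big|\le c\int_{E_n}^\infty\big(e^{-4E/k}+e^{-E}\big)dE ,
$$

which is (4.1) for $Y_n>Y_*$.

It remains to express this condition through $n$. Suppose $Y_n(k)\le2Y_*$. One possibility is $Y_n(1)\le2Y_*$, which bounds $n$ absolutely. Otherwise $Y_n(k')=2Y_*$ for some $k'\in[1,k]$, and (4.1) at $k'$ gives $n\le ck'$. So $n\ge\lambda_1k$ implies $Y_n>2Y_*$ for a suitable $\lambda_1$. This proves (4.1).

### 4.2 The worldsheet instanton

Let $k\ge10$ be irrational, and keep the notation of section 3.4. Now $\Delta$ is comparable to $1/(kY)$, and $ke^{-E}\le ce^{-4Y}$.

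In (3.14), expand $1+\coth(t-y)=-2e^{2(t-y)}+O(e^{4(t-a)})$ for $t<a-1$. Then (3.16) gives, on $\mathrm{Re}\,y=a$,

$$
\vartheta=\beta\,e^{-2y}(P\hat P)^{-1/2}+O(Y^{-1}e^{-4Y}), \tag{4.3}
$$

with a constant $\beta=O(1/Y)$. We compute the coefficients $[\vartheta]_{-1}$ and $[\vartheta]_0$. For a periodic analytic function, $[\,\cdot\,]_j$ is the Laurent coefficient of $e^{2jy}$.

We first relate $\varepsilon$ to $E$. The growth rate of $\log|\varphi|$ along $\mathrm{Re}\,y=1$ can be computed from (3.6) or from (3.8), by equidistribution in both cases. Equating the two rates gives

$$
\log2|\varepsilon|+\mathrm{Re}[\log Q]_0=Y+O(e^{-E}).
$$

This is the equality of the quantum A-periods, in the sense of [18], of the two difference equations. Put $z=\varepsilon^{-2}$. By (3.7), $[\log Q]_0$ and $[\log Q]_{-1}$ are analytic in $z$ in a fixed disc, uniformly bounded, and zero at $z=0$. Hence

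$$
z=4e^{-2Y}\big(1+O(e^{-2Y})\big),\qquad\tilde z-z=O(\Delta e^{-2Y}). \tag{4.4}
$$

On the imaginary axis, (3.7) and (3.8) give $1/P=1-z\cos\delta\,(\cosh2y-1)+O(z^2)$. Therefore

$$
[(P\hat P)^{-1/2}]_0=1+O(e^{-2Y}),\qquad[(P\hat P)^{-1/2}]_1=-2\cos\delta\;e^{-2Y}+O(e^{-4Y}). \tag{4.5}
$$

Next, (3.8) gives

$$
\log m(y+i\delta)-\log m(y)=\mathrm{const}+\log\frac{\hat Q}Q+\log\frac{S_+(y)}{S_+(y+\Delta)}.
$$

Take the coefficient of $e^{-2y}$. By (4.4), $\log(\hat Q/Q)$ contributes $O(\Delta e^{-2Y})$. The failure of $\log m$ to be periodic contributes $O(\eta e^{2Y})$, which is no larger. Thus

$$
(e^{-2i\delta}-1)[\log m]_{-1}=-e^{-i\delta}(1-e^{-2\Delta})+O(\Delta e^{-2Y}),
$$

and so

$$
[\vartheta]_{-1}=-\frac{1-e^{-2\Delta}}{2\sin\delta}+O(Y^{-1}e^{-2Y}).
$$

By (4.3) and (4.5), $\beta$ has the same value to this accuracy, and

$$
[\vartheta]_0=\cot\delta\,\big(e^{-2Y}-e^{-2\tilde Y}\big)+O(Y^{-1}e^{-4Y}).
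$$

By (3.17), $g_n-1=-\frac2\pi[\vartheta]_0+O(\eta)$. The sum over the levels from $n$ to infinity telescopes and gives (4.2). Rational $k$ follow by continuity. ∎

## 5 Results for the free energy

We first take $N\ge\lambda_0k$ with $\lambda_0$ a large absolute constant. Put

$$
\mu_0=\sqrt{(N-B)/C},\qquad Y=2\mu_0/k .
$$

### 5.1 A reference gas

Let $n_1=\lceil\lambda_1k\rceil$ and $n(E)=CE^2+\nu$. Define reference levels by

$$
E_n^0=E_n\quad(n<n_1),\qquad n(E^0_n)=n+\tfrac12\quad(n\ge n_1).
$$

Let $Z_0(N)$ and $\Xi_0(\mu)=\prod_n(1+e^{\mu-E_n^0})$ be their canonical and grand canonical partition functions. Define $E_*$ by $n(E_*)=n_1$. Then $E_*$ is comparable to $k$, and the levels below $n_1$ are at most $ck$.

Take $\mathrm{Re}\,\mu=\mu_0$ and $|\mathrm{Im}\,\mu|<\pi$, and put $f(E)=1/(1+e^{E-\mu})$. The levels $n\ge n_1$ contribute to $\log\Xi_0$ the integral

$$
\int_{E_*}^\infty f(E)\Big[n(E)-n_1-\frac{\log(1+e^{2\pi in(E)})-\log(1+e^{-2\pi in(E)})}{2\pi i}\Big]dE,
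$$

because the bracket is their counting function.

The polynomial part gives $J_0(\mu)-n_1\mu+\mathrm{const}+O(e^{E_*-\mu_0})$. For the two logarithms, rotate the contours to $E_*\pm i[0,\infty)$. On these rays $f=1+O(e^{E_*-\mu_0})$, and the logarithms have bounded $L^1$ norm. So the rays give a constant plus $O(e^{E_*-\mu_0})$. The poles of $f$ give

$$
\sum_{j\ge0}\sum_\pm\log(1+\chi_j^\pm),\qquad\chi_j^\pm=\exp\big[\pm2\pi i\,n\big(\mu\pm i\pi(2j+1)\big)\big].
$$

Here $|\chi^\pm_j|\le e^{-8jY}$ and $|\chi_0^+\chi_0^-|=e^{-8Y}$. Moreover $e^{J_0(\mu)}\chi_0^\pm=e^{J_0(\mu\pm2\pi i)}$.

The levels $n<n_1$ contribute $n_1\mu+\mathrm{const}+O(ke^{ck-\mu_0})$. Hence there is a constant $A_0(k)$ such that

$$
\Xi_0(\mu)=e^{A_0}\Big[\sum_{j=-1}^1e^{J_0(\mu+2\pi ij)}+O(\epsilon)\,|e^{J_0(\mu)}|\Big],\qquad\epsilon=e^{-8Y}+ke^{ck-\mu_0}. \tag{5.1}
$$

Now integrate $\Xi_0e^{-N\mu}/2\pi i$ over $|\mathrm{Im}\,\mu|\le\pi$. The three terms combine into the Airy integral over $|\mathrm{Im}\,\mu|\le3\pi$. The modulus of its integrand is a Gaussian, proportional to $e^{-Y(\mathrm{Im}\,\mu)^2/\pi^2}$. So the omitted tails have relative size $O(e^{-9Y})$.

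The point $\mu_0$ is the saddle, and the argument of the Airy function is at least 1. By the asymptotics of $\mathrm{Ai}$, the integral of the modulus is comparable to the integral itself. Thus

$$
\log Z_0(N)=A_0+\log\Big[C^{-1/3}\mathrm{Ai}\big(C^{-1/3}(N-B)\big)\Big]+O(\epsilon). \tag{5.2}
$$

Put $\xi_n=E_n-E_n^0$. By (4.1), for $n\ge n_1$,

$$
|\xi_n|\le\frac{ck}{E_n^0}\big(ke^{-4E^0_n/k}+e^{-E^0_n}\big). \tag{5.3}
$$

At fixed $k$, dominated convergence gives $J-\log\Xi_0\to-\sum_n\xi_n$ as $\mu\to+\infty$. Comparing (5.1) with (2.3), we find

$$
A_0-\sum_n\xi_n=A(k). \tag{5.4}
$$

In this way the low-lying levels drop out of the problem.

### 5.2 Finite $N$ effects

Consider the levels $E_n^t=E_n^0+t\xi_n$ for $0\le t\le1$, with partition function $Z_t(N)$. For $n\ge n_1$ their spacings are within ten percent of those of $E_n^0$, by (3.12) and (4.1).

Let $H_n$ be the probability that level $n$ is empty in the $N$-particle ensemble. Then $\partial_t\log Z_t=-\sum_n\xi_n(1-H_n)$. Together with (5.2) and (5.4), this gives

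$$
R=\sum_{n\ge N}\xi_n+\int_0^1dt\Big[\sum_{n<N}\xi_nH_n-\sum_{n\ge N}\xi_n(1-H_n)\Big]+O(\epsilon). \tag{5.5}
$$

To bound $H_n$, put $M=\lceil Y\rceil$. Every state of $N+1$ particles occupies at least $M$ levels of index $\ge N+1-M$. Removing one of these particles gives

$$
M\,Z_t(N+1)\le Z_t(N)\sum_{j\ge N+1-M}e^{-E^t_j}\le cY\,Z_t(N)\,e^{-E_N^t}.
$$

Filling an empty level $n$ gives $H_nZ_t(N)e^{-E_n^t}\le Z_t(N+1)$. Therefore

$$
H_n\le ce^{E_n^t-E_N^t},\qquad\sum_{n\ge N}(1-H_n)=\sum_{n<N}H_n\le cY. \tag{5.6}
$$

The equality expresses the conservation of particle number. We also have $E_N^0=\mu_0+O(1/Y)$.

**The case $k\ge5$.** For $n_1\le n<N$ we have $H_n\le ce^{-0.9(E_N^0-E_n^0)}$, and $0.9>4/k$. By (5.3) and (5.6), the integral in (5.5) is $O(ke^{-2Y})$. So is $\epsilon$, if $\lambda_0$ is large.

For $k\le10$, the first sum in (5.5) is $O(e^{-2Y})$ by (5.3), which gives (1.3). For $k\ge10$, (4.2) gives

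$$
\xi_n=\frac2\pi\cot\delta\;\frac{e^{-4E_n^0/k}}{2CE_n^0}\Big(1+O(e^{-2Y})\Big)\qquad(n\ge N).
$$

Since $1/(2CE^0_n)=dE_n^0/dn$,

$$
\sum_{n\ge N}\xi_n=\frac k{2\pi}\cot\frac{2\pi}k\;e^{-2Y}\Big[1+O\big(k^{-1}+e^{-2Y}\big)\Big].
$$

Finally, $2Y=2\pi\sqrt{2\hat\lambda}+O(1/k)$. This proves (1.3).

**The case $k\le5$.** Now $\xi_n$ is bounded, so $H_n\le ce^{E_n^0-\mu_0}$. The sum over $n<N$ in (5.5) is at most

$$
c\int_0^{\mu_0}\big(e^{-4E/k}+e^{-E}\big)e^{E-\mu_0}dE\le c\mu_0\,e^{-\min(1,4/k)\mu_0}.
$$

The other terms obey the same bound. This proves (1.4).

**The range $k\le N\le\lambda_0k$.** Here it suffices to show $R=O(k^2)$. Since $Z(N+1)\le Z(N)/(4k)$, the free energy decreases with $N$. It therefore lies between $F(\lceil\lambda_0k\rceil,k)=O(k^2)$ and 0. Also $F_{\rm Airy}=O(k^2)$ in this range, by (1.2) and (2.2). The proof of Theorem 1 is complete. ∎

### 5.3 Planar, M-theory and intermediate limits

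As $k\to\infty$ at fixed $\lambda\ge1$, (1.3) yields the three terms of (2.1), with error $O(e^{-4\pi\sqrt{2\lambda}})+o(1)$. The $\zeta(3)$ term was originally found by integrating the planar solution from weak coupling [1]. Here it comes from the boundary condition at $N=\infty$ with $k$ fixed, so the agreement links the two regimes directly.

As $N\to\infty$ at fixed $k$, Theorem 1 gives the $N^{3/2}$ law and all its power corrections. If $k=N^\gamma$ with $0<\gamma<1$, then $R$ still vanishes faster than every power of $N$. Nothing happens at $k\sim N^{1/5}$, where the dual description changes.

More precisely, when both $k$ and $\lambda$ tend to infinity, (1.3) shows that

$$
\frac{Z}{e^{F_{\rm Airy}}}\to1\quad\Longleftrightarrow\quad\pi\sqrt{2\hat\lambda}-\log k\to+\infty .
$$

The threshold for the validity of the Airy formula for $Z$ is thus $N\simeq k(\log k)^2/2\pi^2$.

## 6 Summary and discussions

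We have proved that the formula proposed in [1] holds throughout the region $N\ge k\ge1$, with an error that is exponentially small in $\sqrt{N/k}$ relative to $k^2$. For large $k$ and $\lambda$ the leading error is the first worldsheet instanton, so the bound is optimal there. The individual terms had been predicted in [1, 4–7, 9]. What is new is the proof, with remainders uniform in the level, for both the free energy and the spectrum.

The theorem has some limits. We have not computed numerical values for the absolute constants, and weak coupling is not covered. For $k<4$ the exponent in (1.4) is weaker than the one predicted in [7]. To improve it, one would have to show that the $e^{-\mu}$ contributions of the low-lying levels cancel.

The comparison of adjacent levels used mainly the dual equation and the exponential form of the potential near the turning points. It would be interesting to apply it to the ABJ theory and to mass deformations.

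## Appendix A. The grand potential at fixed $k$

We prove (2.3) by computing $\partial_kJ$ and integrating from small $k$. In this appendix $0<k\le k_1$ and $\mu$ is large. Constants may depend on $k_1$.

### A.1 Locality of the density

For a real Lipschitz function $U$, put $w=e^U$ and

$$
G=(W^{-1}+w)^{-1},\qquad K=w^{1/2}Gw^{1/2},\qquad\varrho[U](y)=K(y,y),
$$

where the sum is a sum of quadratic forms. Since $G\le W$, we have $\varrho\le w/4\pi$. For $U=\mu-v$, $\varrho$ is the particle density, and

$$
\partial_\mu J=\int\varrho\,dy,\qquad\partial_kJ=-\int\varrho\,\partial_kv\,dy .
$$

Suppose first that $U$ is bounded above. For $|\gamma|<\frac12$, the operator $2\cosh\pi(D+i\gamma)+w$ has real part at least $w+2\cos\pi\gamma$. By the Combes–Thomas argument [19], its Green function with source at $y$ is $e^{\gamma(y'-y)}G(y',y)$. Pairing the equation with this function and taking the real part gives $\int K(y,y')^2e^{2\gamma(y'-y)}dy'\le\varrho(y)$. Letting $\gamma\to\pm\frac12$,

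$$
\int K(y,y')^2e^{|y-y'|}dy'\le2\varrho(y). \tag{A.1}
$$

A variation $\dot U$ changes the density by $\dot\varrho=\dot U\varrho-\int K^2\dot U\,dy'$. Linear interpolation therefore gives

$$
\big|\log\varrho[U_1](y)-\log\varrho[U_2](y)\big|\le3\sup_{y'}e^{-|y-y'|}|U_1-U_2|(y'). \tag{A.2}
$$

This extends to unbounded $U$ by truncation and monotone convergence of forms.

For constant $U$, with $\ell(\omega)=\log2\cosh\pi\omega$, the density is

$$
\varrho_0(U)=\int\frac{d\omega/2\pi}{1+e^{\ell-U}}=\frac U{\pi^2}+O(e^{-U})\qquad(U\to+\infty).
$$

Let $J_{\rm cl}=\int\frac{dy\,d\omega}{2\pi}\log(1+e^{\mu-v-\ell})$. The corresponding classical spectral zeta function is $\Gamma(s/2)^4/(4\pi^2k\,\Gamma(s)^2)$. Its Mellin inversion at $s=0$ gives, as in [6],

$$
kJ_{\rm cl}=\frac{2\mu^3}{3\pi^2}+\frac\mu3+\frac{2\zeta(3)}{\pi^2}+o(1), \tag{A.3}
$$

and the left side does not depend on $k$.

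For $k\le1$, expand $G$ to second order around the constant weight $w_0=w(y)$, and use $0\le G\le1/w$ in the remainder. With $K_0$ the kernel for the constant weight,

$$
\varrho(y)-\varrho_0(U(y))=-\int K_0^2\,\frac{w-w_0}{w_0}\,dy'+\theta_0\int K_0^2\,\frac{(w-w_0)^2}{ww_0}\,dy',\qquad0\le\theta_0\le1.
$$

The function $K_0^2$ is even in $t=y'-y$. The even parts of the two fractions are $O(k^2t^2e^{|t|/2})$. By (A.1), the right side is $O(k^2\varrho_0)$. Integrating over $y$ and $\mu$,

$$
J-J_{\rm cl}=O(k^2J_{\rm cl})=O(k\mu^3)\qquad(k\le1). \tag{A.4}
$$

### A.2 The density near the center

Put $y_1=\mu/4k$ and $\Lambda(y)=-\frac1{2\pi^2}\log(1-e^{-2|y|})$. The Fourier transform of $\Lambda$ is $\big(\frac{\pi\omega}2\coth\frac{\pi\omega}2-1\big)/(\pi^2\omega^2)$. We claim that

$$
\varrho[\mu-v]=\frac{\mu-v}{\pi^2}+\Lambda*v''+O(e^{-c\mu})\qquad(|y|\le y_1). \tag{A.5}
$$

Replace $\mu-v$ by the bounded function

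$$
U=\mu-v+k\log\big(1+e^{-y_1}\cosh\tfrac y2\big).
$$

For $|y|\le y_1$ this changes $\varrho$ by $O(e^{-c\mu})$, by (A.2). It changes the explicit terms in (A.5) by the same order. Now $1/w$ is analytic and $O(e^{-3\mu/4})$ in $|\mathrm{Im}\,y|\le\pi$.

Define $\theta$ by

$$
\theta'=\tfrac D2\coth\tfrac{\pi D}2\,U=\frac U\pi-\pi\Lambda*U''.
$$

Then $w^{-1/2}e^{i\theta}$ extends to a bounded invertible analytic function on $-\pi\le\mathrm{Im}\,y\le0$, with value $w^{1/2}e^{i\theta}$ on the lower edge. Hence

$$
T_\pm:=w^{-1/2}e^{\pm\pi D}w^{-1/2}=e^{\pm i\theta}e^{\pm\pi D}e^{\mp i\theta}.
$$

With $f_\pm=(1+T_\pm)^{-1}$, the operator $K_1=f_++f_--1$ has the kernel

$$
K_1(y,y')=\frac{\sin(\theta(y)-\theta(y'))}{\pi\sinh(y-y')}.
$$

The products $T_\pm T_\mp$ act as multiplication by $1/(w(y)w(y\mp i\pi))$. We have $K=(1+T_++T_-)^{-1}$ and

$$
(1+T_++T_-)K_1=1-T_+T_-f_--T_-T_+f_+ .
$$

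Therefore $\|K-K_1\|\le ce^{-3\mu/2}$.

Both kernels are Lipschitz with constant $O(e^\mu)$. For $K$ this follows from $0\le G\le W$. Testing $K-K_1$ on an interval of length $e^{-5\mu/4}$ gives $K(y,y)=\theta'(y)/\pi+O(e^{-\mu/4})$. This proves (A.5).

### A.3 The density near the turning point

For $U=\mu-ky/2$, the density is a function $\varrho_e(U(y))$, by translation covariance. By (A.2), the true density equals $\varrho_e(\mu-ky/2)(1+O(e^{-c\mu}))$ for $y\ge y_1$. Comparing with (A.5) at $y=y_1$, and using $\varrho\le w/4\pi$ for negative $U$, we find

$$
\tau(U):=\varrho_e(U)-\varrho_0(U)=O(e^{-c|U|}).
$$

We need two moments of $\tau$. We use the factorization that underlies the solution of three-term operators by the quantum dilogarithm [20].

Put $\kappa=k/4$. Let $\Phi$ be the outer function on $-\kappa\le\mathrm{Im}\,\omega\le0$ with $|\Phi|^2=e^{-\ell}$ on the upper edge and $|\Phi|=1$ on the lower edge. Multiplication by $e^{-\kappa y}$ shifts Fourier transforms by $-i\kappa$. So the substitution $\psi=\Phi(D)\chi$ turns $\langle\psi,(W^{-1}+w)\psi\rangle$ into $\int(1+w)|\chi|^2$. It is a bijection between the two form domains, by Smirnov's maximum principle.

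If $\phi$ is the convolution kernel of $\Phi(D)$, it follows that

$$
\varrho_e(U)=e^U\int\frac{|\phi(x)|^2\,dx}{1+e^{U+2\kappa x}}.
$$

By Plancherel's theorem, for $0<s<1$,

$$
\int\tau(U)e^{-sU}dU=\frac\pi{\sin\pi s}\int\frac{d\omega}{2\pi}\big(e^{-\ell_s}-e^{-s\ell}\big),\qquad\ell_s=-\log|\Phi(\omega-i\kappa(1-s))|^2 .
$$

The function $\ell_s$ is obtained from $\ell$ by the Fourier multiplier $\sinh(s\kappa t)/\sinh\kappa t$. Hence $\ell_s=s\ell+s\ell_{(1)}+O(s^3e^{-c|\omega|})$. Here $\ell_{(1)}$ is obtained from $\ell$ by the multiplier $\kappa t/\sinh\kappa t-1$. It decays exponentially and has integral $\pi\kappa^2/3$. Expanding at $s=0$,

$$
\int\tau\,dU=-\frac{k^2}{96},\qquad-\int U\tau\,dU=I:=\int\frac{d\omega}{2\pi}\Big(\ell\,\ell_{(1)}+\tfrac12\ell_{(1)}^2\Big). \tag{A.6}
$$

### A.4 Integration over $k$

We have $\partial_k(J-J_{\rm cl})=-\int(\varrho-\varrho_0(\mu-v))\,\partial_kv\,dy$. Split the integral at $|y|=y_1$, and use (A.5) and section A.3. The result is

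$$
\partial_k(J-J_{\rm cl})=-\int(\Lambda*v'')\,\partial_kv\,dy-\frac4{k^2}\int(\mu-U)\tau\,dU+O(k^{-2}e^{-c\mu}).
$$

Let "fp" denote Hadamard's finite part. The Fourier transforms of $v$ and $\ell$ are $-\mathrm{fp}\,\frac\pi{\omega\sinh(\pi\omega/k)}$ and $-\mathrm{fp}\,\frac\pi{t\sinh(t/2)}$. Define

$$
\Omega(k)=\frac1{4k}\,\mathrm{fp}\!\int_{-\infty}^\infty\frac{\frac{kx}2\coth\frac{kx}2-1}{x^2\sinh^2x}\,dx .
$$

By Parseval's formula, the first integral above, with its sign, equals $\Omega'(k)$. Likewise

$$
I=\frac1{16}\,\mathrm{fp}\!\int_{-\infty}^\infty\frac{(kx/2)^2/\sinh^2(kx/2)-1}{x^2\sinh^2x}\,dx=-\frac{k^2}4\Omega'(k).
$$

With (A.6), this gives

$$
\partial_k(J-J_{\rm cl})=\frac\mu{24}+2\Omega'(k)+O(k^{-2}e^{-c\mu}).
$$

Integrate from $\mu^{-4}$ to $k$. At the lower limit, use (A.4) and $\Omega(k)=O(k)$. Together with (A.3), this proves (2.3) with the constant

$$
\frac{2\zeta(3)}{\pi^2k}+2\Omega(k). \tag{A.7}
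$$

## Appendix B. The relation to the constant map

It remains to identify (A.7) with (2.2). The finite part is the value at $s=0$ of the analytic continuation of

$$
\frac1k\int_0^\infty\frac{x^s\,dx}{x^2\sinh^2x}\Big(\frac{kx}{e^{kx}-1}+\frac{kx}2-1\Big),
$$

and this value is $2\Omega$. We treat the three terms separately, using

$$
\int_0^\infty\frac{x^{s-1}dx}{\sinh^2x}=2^{2-s}\Gamma(s)\zeta(s-1).
$$

The last term gives $8\zeta'(-2)/k=-2\zeta(3)/(\pi^2k)$, which cancels the first term of (A.7). The middle term gives $2^{1-s}\Gamma(s)\zeta(s-1)$.

In the first term, subtract $x^{-3}-(3x)^{-1}$ from $1/(x\sinh^2x)$. What remains is the convergent integral in (2.2). The subtracted pieces give

$$
k^{2-s}\Gamma(s-2)\zeta(s-2)-\tfrac13k^{-s}\Gamma(s)\zeta(s).
$$

The poles at $s=0$ cancel, and the explicit terms add up to

$$
-\frac{\zeta(3)k^2}{8\pi^2}+2\zeta'(-1)+\frac16\log\frac{4\pi}k .
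$$

This is (2.2).
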